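# A short proof of the modular interpretation of the BBGS towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Chen and Hu proved that the recursive towers of Bassa, Beelen, Garcia and Stichtenoth (BBGS) are towers of Drinfeld modular curves in every rank, generalizing a theorem of Elkies. We give a short, self-contained proof of all three parts of their theorem. After the marked torsion point is rescaled to 1, the equation of the tower comes from two telescoping sums, and the required isogeny comes from swapping two factors. We also prove that the curves are geometrically irreducible, which the original statement presupposes, and show that its hypothesis on the characteristic is necessary.

## 1. Introduction

### The theorem

Let $q$ be a power of a prime $p$. Let $m=j+k$, where $j,k$ are coprime positive integers, and fix integers $a,b\ge 0$ with $ak-bj=1$. Put $K=\mathbb F_{q^m}$ and $A=\mathbb F_q[T]$. Let $\tau$ be the $q$-th power map, so that $\tau c=c^q\tau$ for a scalar $c$. Write
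$$\operatorname{Tr}_l=1+\tau+\dots+\tau^{l-1},\qquad N_l=\frac{q^l-1}{q-1}.$$

A *normalized* Drinfeld module $\phi$ is an $A$-module structure on the additive group in which $T$ acts as $\phi_T=1+g\tau^j-\tau^m$. Following [4], with the subscripts $m,j$ omitted, we consider three curves over $K$ for each $n\ge1$:

- $\dot X(T^n)$ parametrizes pairs $(\phi,G)$, where $\phi$ is normalized and $G\subseteq\ker\phi_{T^n}$ is a submodule isomorphic to $A/T^n$.
- $\ddot X(T^n)$ parametrizes triples $(\phi,G,x)$, where in addition $0\ne x\in G$ and $\phi_T(x)=0$.
- $X(T^n)$ parametrizes isomorphism classes of pairs $(\phi,G)$.

Define
$$\mathcal F(x,y)=\operatorname{Tr}_j\Big(\frac{y}{x^{q^k}}\Big)+\operatorname{Tr}_k\Big(\frac{y^{q^j}}{x}\Big)-1,$$
$$\mathcal G(x,y)=y\,B(x,y)^{q-1}-x,\quad\text{where}\quad B(x,y)=\sum_{i=0}^{j-1}\frac{y^{N_i}}{x^{N_{k+i}}}+\sum_{i=j}^{m-1}\frac{y^{N_i}}{x^{N_{i-j}}},$$
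$$\mathcal H(x,y)=\frac{\operatorname{Tr}_j(y)-a}{\operatorname{Tr}_j(x)^{q^k}-a}-\frac{\operatorname{Tr}_k(y)^{q^j}-b}{\operatorname{Tr}_k(x)-b}.$$

**Theorem.** *Assume $p\nmid k$. The three curves are geometrically irreducible, and their function fields over $K$ are as follows.*

**A.** *For $\ddot X(T^n)$ it is $K(x_1,\dots,x_n)$, where $\mathcal F(x_{i-1},x_i)=0$ for $2\le i\le n$.*

**B.** *For $\dot X(T^n)$ it is $K(X_1,\dots,X_n)$, where $\mathcal G(X_{i-1},X_i)=0$ for $2\le i\le n$.*

**C.** *For $X(T)$ it is a rational function field $K(z)$. For $X(T^n)$ with $n\ge2$ it is $K(u_2,\dots,u_n)$, where $\mathcal H(u_{i-1},u_i)=0$ for $3\le i\le n$.*

*In each case the first generator is transcendental over $K$. Each equation has degree $q^{m-1}$ in the new generator and is irreducible over the field generated by the preceding ones.*

### Previous work

Elkies [6] identified these curves with the Garcia–Stichtenoth towers when $m=2$. Bassa, Beelen, Garcia and Stichtenoth [2, 3] introduced the towers for general $(j,k)$ and related their equations to isogenies of Drinfeld modules. Anbar, Bassa and Beelen [1] treated the case $(j,k)=(2,1)$. Gekeler [7] studied modular curves of such sparse Drinfeld modules systematically.

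Parts A, B and C are the Main Theorem of Chen, Chen and Hu [4]. To my knowledge theirs is the only previous proof for general $(j,k)$. It takes the irreducibility of the curves as given. The sequel [5] cites [4] for the general theorem, and determines function fields and proves geometric irreducibility for a larger family of level structures when $(j,k)=(2,1)$.

### What is new

The contribution of this note is the proof. The difficulty for $k>1$ is that the relevant isogeny has kernel $\mathbb F_{q^k}x$, which is not contained in $G$. The table shows how the two proofs deal with this and with the other steps.

| Step | In [4] | Here |
|---|---|---|
| The large kernel | A second Drinfeld module over $\mathbb F_{q^k}[T]$, a fourth family of modular curves, and an isomorphism theorem for that family | The remark that $G$ is the $T^n$-torsion of $G+\mathbb F_{q^k}$ |
| The equation and the isogeny | An identity of twisted polynomials checked coefficient by coefficient, then a root count | Formulas (6) and (7) |
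| The induction | Ten steps, tracking a composite of $n$ isogenies | A single isogeny, lowering the level by one |
| The three towers | Part A first; then Galois groups and degrees of coverings, two more inductions, and results imported from [2, 3] | Part C first; A and B follow by adjoining one radical |

The simplification comes from the normal form (1) and from formula (5), which expresses the BBGS coordinate $u$ directly in terms of a $T^2$-torsion point.

Sections 2–4 replace the whole proof in [4]. Section 5 adds a proof of irreducibility, so that nothing is assumed; I claim no priority for that statement itself. We use only Galois theory, the basic properties of finite étale covers and, in Section 5, Hensel's lemma and Newton polygons.

No result of [1]–[7] is used, but several ideas come from them:

- Swapping two factors to obtain an isogenous module, and recognizing that module from a torsion point, is Elkies' method in rank two [6].
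- The isogeny with kernel $\mathbb F_{q^k}x$, the functions $R,S,u$ and the relations among them are from [2, 3].
- The two ramification indices in Section 5 were computed in [2] for the first step of the tower, and the one at infinity for every step.
- The annihilator $1-(1-T)^k$ of the kernel appears in [4].

## 2. Moving the marked point to 1

We first make the definitions precise. The polynomial $\phi_{T^n}$ has derivative $1$ and invertible leading coefficient, so its kernel is finite étale over the $g$-line. The curves $\dot X(T^n)$ and $\ddot X(T^n)$ are the resulting finite étale covers of the $g$-line. Comparing leading coefficients shows that an isomorphism between normalized modules is a scalar $c\in K^*$. So for the action $c\cdot(\phi,G,x)=(c\phi c^{-1},cG,cx)$ we have
$$\dot X(T^n)=\ddot X(T^n)/\mathbb F_q^*,\qquad X(T^n)=\ddot X(T^n)/K^*.$$

For $z\ne0$ put
$$\rho_z=(1-\tau^j)+z\tau^j(1-\tau^k)=1+(z-1)\tau^j-z\tau^m. \tag{1}$$
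This is the only operator of the form $1+\alpha\tau^j-z\tau^m$ that vanishes at $1$.

Let $\Omega\supseteq\mathbb F_q$ be a separably closed field containing $z$. Write $\Omega_z$ for $\Omega$ regarded as an $A$-module, with $T$ acting as $\rho_z$. Put
$$\mathcal C_n(z)=\{\text{submodules } G\subset\Omega_z \text{ with } G\cong A/T^n \text{ and } 1\in G\}.$$
For each such $G$, the kernel of $T$ on $G$ is $\mathbb F_q$. As above, the sets $\mathcal C_n(z)$ are the geometric fibres of a finite étale cover $Z_n$ of $\operatorname{Spec}K[z,z^{-1}]$.

Given a triple $(\phi,G,x)$, the operator $x^{-1}\phi_Tx$ vanishes at $1$, so it equals $\rho_z$ with $z=x^{q^m-1}$. The maps
$$(\phi,G,x)\mapsto(x,\,x^{-1}G),\qquad (x,G)\mapsto(x\rho_zx^{-1},\,xG,\,x)$$
make sense over any base and are mutually inverse. They identify $\ddot X(T^n)$ with the pullback of $Z_n$ along $x\mapsto x^{q^m-1}$. Under this identification, $c\in K^*$ multiplies $x$ by $c$ and fixes the point of $Z_n$. Taking invariants in the coordinate rings gives
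$$\mathcal O(\ddot X(T^n))=\mathcal O(Z_n)[x]/(x^{q^m-1}-z),\quad \mathcal O(\dot X(T^n))=\mathcal O(Z_n)[x^{q-1}],\quad X(T^n)=Z_n. \tag{2}$$

It therefore suffices to describe $\mathcal C_n(z)$ together with its Galois action.

## 3. Cyclic submodules and chains

Assume $p\nmid k$. Define polynomials
$$R(U)=\operatorname{Tr}_k(U)-b,\qquad S(U)=a-\operatorname{Tr}_j(U),\qquad P_z(U)=zR(U)^{q^j}-S(U).$$
Since $\operatorname{Tr}_j$ and $\operatorname{Tr}_k$ commute,
$$\operatorname{Tr}_j(R)+\operatorname{Tr}_k(S)=ak-bj=1. \tag{3}$$

For $z\in\Omega^*$, the polynomial $P_z$ has degree $q^{m-1}$ and derivative $1$, so it has $q^{m-1}$ distinct roots in $\Omega$. Neither $R$ nor $S$ vanishes at a root: if one did, both would, contradicting (3).

A *chain from* $z_1\in\Omega^*$ is a sequence $(u_2,\dots,u_n)$ in $\Omega$ such that, for $2\le i\le n$,
$$P_{z_{i-1}}(u_i)=0,\qquad\text{where we set}\quad z_i=S(u_i)^{q^k}/R(u_i). \tag{4}$$
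For given $z_1$ and $n$ there are exactly $q^{(m-1)(n-1)}$ chains.

**Proposition 1.** *For $z\in\Omega^*$ and $n\ge1$ there is a bijection from $\mathcal C_n(z)$ to the set of chains $(u_2,\dots,u_n)$ from $z$. These bijections commute with the automorphisms of $\Omega$ over $\mathbb F_q$. For $n\ge2$, the chain of $TG$ is the chain of $G$ with its last term deleted.*

*Proof.* We use induction on $n$. For $n=1$ we have $\mathcal C_1(z)=\{\mathbb F_q\}$, and the only chain is empty. Let $n\ge2$ and $G\in\mathcal C_n(z)$.

*The first term.* Since $\mathbb F_q\subseteq TG$, there is $w\in G$ with $\rho_z(w)=1/k$. It is unique up to adding an element of $\mathbb F_q$. Hence
$$u=w-w^q+b/k \tag{5}$$
depends only on $G$. The sums $\operatorname{Tr}_k(u)$ and $\operatorname{Tr}_j(u)$ telescope, giving
$$R(u)=w-w^{q^k},\qquad S(u)=1/k-(w-w^{q^j}). \tag{6}$$
By (1), $P_z(u)=\rho_z(w)-1/k=0$.

*The isogeny.* Put $r=R(u)\neq0$ and $\lambda=r^{-1}(1-\tau^k)$. Then $\ker\lambda=\mathbb F_{q^k}$ and $\lambda(w)=1$. Since $1-\tau^k$ commutes with $1-\tau^j$, formula (1) gives $\lambda\rho_z=\psi\lambda$, where
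$$\psi=r^{-1}\big[(1-\tau^j)+(1-\tau^k)z\tau^j\big]r=1+(z-1)r^{q^j-1}\tau^j-z^{q^k}r^{q^m-1}\tau^m. \tag{7}$$
Moreover $\psi(1)=\psi\lambda(w)=\lambda(1/k)=0$. Therefore $\psi=\rho_{z'}$, with
$$z'=z^{q^k}r^{q^m-1}=S(u)^{q^k}/R(u).$$
Thus $\lambda:\Omega_z\to\Omega_{z'}$ is $A$-linear.

*Its kernel.* By (1), $1-T$ acts on $\mathbb F_{q^k}\subset\Omega_z$ as $\tau^j$. So $1-(1-T)^k$ annihilates $\mathbb F_{q^k}$. As $p\nmid k$, the greatest common divisor of this polynomial and $T^n$ is $T$. An element of $\mathbb F_{q^k}$ killed by $T^n$ is therefore killed by $T$, that is, fixed by $\tau^j$. Since $\gcd(j,k)=1$, the $T^n$-torsion of $\ker\lambda$ is exactly $\mathbb F_q$.

*The induction step.* It follows that $G'=\lambda(G)\cong G/\mathbb F_q\cong A/T^{n-1}$. As $1=\lambda(w)\in G'$, we have $G'\in\mathcal C_{n-1}(z')$. Define the chain of $G$ to be $u$ followed by the chain of $G'$.

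The pair $(u,G')$ determines $G$. Indeed, $u$ determines $\lambda$, and $G$ is the $T^n$-torsion of $\lambda^{-1}(G')=G+\mathbb F_{q^k}$. By induction, our map is injective.

The equation $T^{n-1}h=1$ has $q^{m(n-1)}$ solutions $h\in\Omega_z$. Each lies in exactly one member of $\mathcal C_n(z)$, namely $Ah$, and each member contains $q^{n-1}$ of them. So $|\mathcal C_n(z)|=q^{(m-1)(n-1)}$, which is the number of chains. Hence the map is bijective.

The construction is independent of choices and its formulas have coefficients in $\mathbb F_q$, so it commutes with automorphisms. The last assertion is trivial for $n=2$. For $n\ge3$ we have $w\in TG$, because $T^2w=0$. So $TG$ yields the same $u$ and $\lambda$ as $G$ does, and $\lambda(TG)=TG'$. The assertion follows by induction. ∎

## 4. Proof of the theorem

We use the standard description of a finite étale cover of a smooth irreducible curve. Its components correspond to the Galois orbits on the geometric generic fibre. The function field of a component is the fixed field of the stabilizer of a point in the corresponding orbit.

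Let $z=z_1$ be transcendental over $K$, and let $\Omega$ be a separable closure of $K(z)$. Take $G\in\mathcal C_n(z)$, with chain $(u_2,\dots,u_n)$. By Proposition 1, $G$ and its chain have the same stabilizer. So the corresponding component of $X(T^n)=Z_n$ has function field
$$F_n=K(z,u_2,\dots,u_n).$$
Proposition 2, proved in Section 5 independently of this section, gives
$$[\bar KF_n:\bar K(z)]=q^{(m-1)(n-1)}=|\mathcal C_n(z)|.$$
This equality says exactly that $X(T^n)$ is geometrically irreducible.

Choose $x_1\in\Omega$ with $x_1^{q^m-1}=z$, and put $X_1=x_1^{q-1}$. The degree $[\bar K(x_1):\bar K(z)]=q^m-1$ is prime to $q$, so $x^{q^m-1}-z$ remains irreducible over $\bar KF_n$. By (2), the curves $\ddot X(T^n)$ and $\dot X(T^n)$ are geometrically irreducible, with function fields $F_n(x_1)$ and $F_n(X_1)$. It also follows that every step in each of the three towers has degree $q^{m-1}$.

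It remains to change generators. Write $R_i=R(u_i)$ and $S_i=S(u_i)$. Since $\gcd(j,k)=1$, the elements $\operatorname{Tr}_j$ and $\operatorname{Tr}_k$ are coprime in the commutative polynomial ring $\mathbb F_q[\tau]$. Bézout's identity gives
$$u_i\in\mathbb F_q[R_i,S_i]. \tag{8}$$

**Part C.** We have $F_1=K(z)$. For $n\ge2$ we have $z=S_2/R_2^{q^j}$, so $F_n=K(u_2,\dots,u_n)$ and $u_2$ is transcendental. For $i\ge3$, (4) gives
$$\mathcal H(u_{i-1},u_i)=\frac{S_i}{S_{i-1}^{q^k}}-\frac{R_i^{q^j}}{R_{i-1}}=-\frac{P_{z_{i-1}}(u_i)}{S_{i-1}^{q^k}}=0.$$

**Part A.** Define $x_i=R_i\,x_{i-1}^{q^k}\in F_n(x_1)$ for $2\le i\le n$. By (4) and induction on $i$,
$$\frac{x_i}{x_{i-1}^{q^k}}=R_i,\qquad \frac{x_i^{q^j}}{x_{i-1}}=z_{i-1}R_i^{q^j}=S_i,\qquad x_i^{q^m-1}=\frac{S_i^{q^k}}{R_i}=z_i.$$
Now (3) reads $\mathcal F(x_{i-1},x_i)=0$, and (8) gives $F_n(x_1)=K(x_1,\dots,x_n)$.

**Part B.** Put $X_i=x_i^{q-1}$. Then $X_i=R_i^{q-1}X_{i-1}^{q^k}$, so $X_i\in F_n(X_1)$. Substituting $x^{q^l}=x\,(x^{q-1})^{N_l}$, and likewise for $y$, in each term of $\mathcal F$ gives
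$$\mathcal F(x,y)+1=\frac yx\,B(x^{q-1},y^{q-1}).$$
Hence $x_{i-1}/x_i=B(X_{i-1},X_i)$. Raising this to the power $q-1$ gives $\mathcal G(X_{i-1},X_i)=0$. It also shows that
$$R_i=\frac{x_i}{x_{i-1}}\,X_{i-1}^{-N_k}\qquad\text{and}\qquad S_i=\frac{x_i}{x_{i-1}}\,X_i^{N_j}$$
lie in $K(X_{i-1},X_i)$. Since $z=X_1^{N_m}$, (8) gives $F_n(X_1)=K(X_1,\dots,X_n)$.

Finally, each of $\mathcal F,\mathcal G,\mathcal H$ is a polynomial of degree $q^{m-1}$ in its second variable. This is the degree of the corresponding step, so each equation is irreducible over the preceding field. ∎

## 5. Irreducibility

**Proposition 2.** *Let $n\ge1$, and let $(u_2,\dots,u_n)$ be a chain from an element $z_1$ transcendental over $\bar K$. Then $P_{z_n}$ is irreducible over $E=\bar K(z_1,u_2,\dots,u_n)$.*

*Proof.* We use induction on $n$. By the earlier cases, the field $E$ with its generators is the same, up to isomorphism, for all such chains. So we may choose the chain as we like. We make two choices, both inside $L=\bar K((t))$.

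Let $\Omega$ be a separable closure of $L$, with valuation $v$ normalized by $v(t)=1$. An element of valuation $\pm1/e$ has degree at least $e$ over $L$. Also, by (3), $v(R(u))>0$ implies $v(S(u))=0$.

*Step 1: every irreducible factor of $P_{z_n}$ over $E$ has degree at least $q^j$.*

Put $z_n=1/t$ and build the chain backwards. Suppose $i\ge2$, $z_i\in L$ and $v(z_i)<0$. Modulo $t$, the polynomial $R-z_i^{-1}S^{q^k}$ reduces to the nonconstant separable polynomial $R$. By Hensel's lemma it has a root $u_i\in\bar K[[t]]$. Then $v(R(u_i))>0$, so $S(u_i)$ is a unit and $R(u_i)\neq 0$. Hence $z_{i-1}=S(u_i)/R(u_i)^{q^j}$ lies in $L$ and has negative valuation. We end with a chain in $L$ from a nonconstant $z_1$, so $E\subset L$.

Any root $u$ of $P_{z_n}$ is a root of the monic polynomial $R^{q^j}-tS$, so $v(u)\ge0$. The equation $R(u)^{q^j}=tS(u)$ then gives $v(R(u))>0$, hence $v(S(u))=0$, hence $v(R(u))=1/q^j$. Thus $u$ has degree at least $q^j$ over $L$, and therefore over $E$.

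*Step 2: some irreducible factor has degree at least $q^{m-1}-q^{j-1}$.*

Now put $z_1=t$ and work in $\Omega_t$. Since $\rho_t\equiv1-\tau^j \pmod t$, Hensel's lemma shows that $\rho_t$ maps $\bar K[[t]]$ onto itself. Choose $h\in\bar K[[t]]$ with $T^nh=1$. The Newton polygon of
$$\rho_t(Y)=Y+(t-1)Y^{q^j}-tY^{q^m}$$
shows that this polynomial has a root $\xi$ with $v(\xi)=-1/(q^m-q^j)$.

Let $G=A(h+\xi)\in\mathcal C_{n+1}(t)$, and let $(u_2,\dots,u_{n+1})$ be its chain. The module $TG=A\cdot Th$ lies in $L$. By Proposition 1, so does its chain $(u_2,\dots,u_n)$. Thus again $E\subset L$.

Suppose $\sigma\in\operatorname{Gal}(\Omega/L)$ fixes $u_{n+1}$. Then $\sigma G=G$ by Proposition 1. So
$$\sigma\xi-\xi=\sigma(h+\xi)-(h+\xi)$$
lies in $G$. It is killed by $T$, so it lies in $\mathbb F_q$, and therefore $\sigma$ fixes $\xi^q-\xi$. This proves that $\xi^q-\xi\in L(u_{n+1})$. Since
$$v(\xi^q-\xi)=-\frac1{q^{m-1}-q^{j-1}},$$
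the root $u_{n+1}$ of $P_{z_n}$ has degree at least $q^{m-1}-q^{j-1}$ over $L$, and therefore over $E$.

Dividing $P_{z_n}$ by the factor from Step 2 leaves a polynomial of degree at most $q^{j-1}<q^j$. By Step 1 that polynomial is constant. ∎

**Remark (the hypothesis $p\nmid k$ is necessary).** Suppose $p\mid k$. Then $1\in\mathbb F_{q^k}$ has trace zero over $\mathbb F_q$. Since $\tau^j$ generates $\operatorname{Gal}(\mathbb F_{q^k}/\mathbb F_q)$, additive Hilbert 90 gives $w\in\mathbb F_{q^k}$ with $w-w^{q^j}=1$, unique up to $\mathbb F_q$. By (1), $\rho_z(w)=1$ for every $z$. So for transcendental $z$, the module $\mathbb F_q+\mathbb F_qw$ is a Galois-fixed member of $\mathcal C_2(z)$. Neither (2) nor the count $|\mathcal C_2(z)|=q^{m-1}>1$ used the hypothesis on $k$. Hence $X(T^2)$ is reducible.

## References

[1] N. Anbar, A. Bassa, P. Beelen, *A modular interpretation of various cubic towers*, J. Number Theory 171 (2017), 341–357.

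[2] A. Bassa, P. Beelen, A. Garcia, H. Stichtenoth, *Towers of function fields over non-prime finite fields*, Mosc. Math. J. 15 (2015), 1–29; arXiv:1202.5922.

[3] A. Bassa, P. Beelen, A. Garcia, H. Stichtenoth, *Galois towers over non-prime finite fields*, Acta Arith. 164 (2014), 163–179; arXiv:1311.1779.

[4] R. Chen, Z. Chen, C. Hu, *A modular interpretation of BBGS towers*, arXiv:1912.02668.

[5] Z. Chen, C. Hu, T. Zhang, X. Zheng, *Drinfeld modular curves subordinate to conjugacy classes of nilpotent upper-triangular matrices*, arXiv:2309.00432.

[6] N. D. Elkies, *Explicit towers of Drinfeld modular curves*, in European Congress of Mathematics (Barcelona, 2000), Progr. Math. 202, Birkhäuser, 2001, 189–198; arXiv:math/0005140.

[7] E.-U. Gekeler, *Towers of GL(r)-type of modular curves*, J. Reine Angew. Math. (2019).
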